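\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\Mfp}{\mathcal{M}_{f+}}
\newcommand{\gE}{g_{\mathrm{E}}}
\newcommand{\gN}{g_{\mathrm{N}}}
\newcommand{\dE}{d_{\mathrm{E}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{definition}[theo]{{\sc Definition}}

\title[Gaussians and completions of the space of metrics]
{A Gaussian embedding of the space of Riemannian metrics and the
completions of the volume-weighted Ebin metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Clarke and
Rubinstein that describes the completion of the space of Riemannian
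metrics for the Ebin metric divided by a power of the volume. Assigning
to each metric its Gaussian on the cotangent bundle leads, for every
power, to a bi-Lipschitz embedding in a Hilbert space. The completion is
the closure of the image, which is a cone or a cylinder. Clarke's
description of the completion of the Ebin metric is not used, and follows
as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calM$ be the space of smooth Riemannian metrics on a closed manifold
$M$ of dimension $n\ge1$. Write $dV_g$ for the volume measure of
$g\in\calM$ and $V_g$ for its total mass. The Ebin metric $\gE$ \cite{E}
and its deformations $g_p$, $p\in\RR$, are given by the norms
\[
|k|_{\mathrm E}^2:=\int_M\tr\big((g^{-1}k)^2\big)\,dV_g,\qquad
|k|_p^2:=V_g^{-p}\,|k|^2_{\mathrm E},\qquad k\in T_g\calM.
\]
Their distance functions $\dE$ and $d_p$ are the infima of lengths of
piecewise $C^1$ paths.

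Clarke \cite{Cl1} identified the completion of $(\calM,\dE)$ with a space
of measurable semidefinite tensors of finite volume. Clarke--Rubinstein
\cite{CR1} then found the completion of every $(\calM,d_p)$, and showed
that the generalized Calabi metric $\gN:=g_1$ has the smallest one. The
purpose of this article is to give a simpler proof of their result
(Theorem \ref{MainThm}).

The proof in \cite{CR1} is a reduction to the case $p=0$. It uses a local
comparison of $d_p$ with $\dE$, a diameter estimate, and a duality between
$p$ and $2-p$. It then quotes Clarke's theorem, together with the formula
\cite{Cl3} expressing $\dE$ as the $L^2$ norm $\Omega_2$ of a fiberwise
distance. Both stages have since been revisited. Kawai \cite{K} recast and
generalized the reduction using warped products. Cavallucci--Su \cite{CS}
shortened the proof of $\dE=\Omega_2$, and Cavallucci \cite{Ca} derived
the Ebin completion from that formula, by completing the fibers and
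approximating $L^2$ sections of the resulting bundle of metric spaces.
Together these form the shortest earlier route known to us.

Our proof treats all $p$ together and needs neither the fiberwise distance
nor any of these results. We associate to $g$ the function
$\exp(-\frac\pi2|\xi|_g^2)$ on $T^*M$. One explicit path shows that,
among metrics of unit volume, Riemannian distance is controlled by the
ordinary $L^2$ distance between these functions (Proposition
\ref{PathProp}). After scaling, this embeds $(\calM,d_p)$ in a Hilbert
space by a bi-Lipschitz map (Proposition \ref{BiLipProp}), and it only
remains to take a closure. The tools are Gaussian integrals and basic
measure theory. We do not recover the exact formula $\dE=\Omega_2$, which
is not part of the theorem.

Several ingredients are borrowed. Mapping a Gaussian to the square root of
its density, and the resulting inner product and line element, are
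classical in statistics \cite{Bh,R}; see \cite{S} for related comparisons
on positive definite matrices. Square roots of volume forms play a similar
role for the Calabi metric \cite{CR2}, and Clarke \cite{Cl2} described the
topology of $\dE$ by a simpler distance of $L^1$ type. The splitting
\eqref{SplitEq} is the one used in \cite{K}. The idea of shrinking a
metric, changing it while it is small, and expanding it again is Clarke's
\cite[Proposition 4.1]{Cl1}; see also \cite[Appendix]{CR1} and
\cite[Lemma 3.4]{M}. There the shrinking factor tends to zero. Here it is
a fixed smooth function read off from the Gaussians, and different parts
of $M$ move at different times so that the volume never becomes small. We
have not found the resulting bi-Lipschitz estimate in the literature.

Section \ref{PrelimSec} separates the volume from the other variables.
Section \ref{MainSec} states and proves the theorem, and Section
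\ref{RemSec} contains two remarks.

\section{Preliminaries}\label{PrelimSec}

Throughout, $C$ denotes a positive constant that depends at most on $n$
and $p$ and may change from line to line. A subscript $t$ denotes a
derivative. Let $\calM_1\subset\calM$ consist of the metrics of unit
volume, and put $\bar g:=V_g^{-2/n}g\in\calM_1$.

Along a path $g(t)$ of volume $V(t)$ we have $dV_g=V\,dV_{\bar g}$ and
$g^{-1}g_t=\frac2n(\log V)_t\,I+\bar g^{-1}\bar g_t$. Since
$\int_M\tr(\bar g^{-1}\bar g_t)\,dV_{\bar g}=2(V_{\bar g})_t=0$, squaring
and integrating gives
\begin{equation}\label{SplitEq}
|g_t|_p^2=V^{1-p}\Big(\frac4n(\log V)_t^2+|\bar g_t|_{\mathrm E}^2\Big).
\end{equation}

Let $H:=L^2(T^*M)$, with norm $\|\cdot\|$, for the Liouville measure. This
measure is $dx\,d\xi$ in canonical coordinates. If instead the fiber
coordinates $\xi$ are orthonormal for a metric $g$, it is $dV_g\,d\xi$.

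\section{The Gaussian embedding and the metric completions}\label{MainSec}

\subsection{The completion theorem}

\begin{definition}
Let $\Mf$ be the set of measurable positive-semidefinite sections $g$ of
$S^2T^*M$ with $V_g<\infty$, where locally $dV_g=\sqrt{\det g}\,dx$. Let
$\Mfp$ be the subset where $V_g>0$. Write $g\sim h$ if, for almost every
$x$, either $g(x)=h(x)$ or both tensors are degenerate. Set
$\widehat{\Mf}:=\Mf/{\sim}$ and $\widehat{\Mfp}:=\Mfp/{\sim}$.
\end{definition}

The elements of volume zero form a single class, so $\widehat{\Mf}$ is
$\widehat{\Mfp}$ with one point added. We use the notation $\bar g$ for
$g\in\Mfp$ as well.

\begin{theo}[{\cite[Theorem 5.3]{CR1}}]\label{MainThm}
Let $p\in\RR$. The identity of $\calM$ extends to an identification of the
completion $\overline{(\calM,d_p)}$ with
\begin{enumerate}
\item $\widehat{\Mfp}$, if $p=1$;
\item $\widehat{\Mf}$, if $p<1$;
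\item $\widehat{\Mfp}\cup\{g_\infty\}$, if $p>1$, where the sequences with
volume tending to $\infty$ form the single class of Cauchy sequences
$g_\infty$.
\end{enumerate}
Thus the completion for $\gN$ is a proper subset of the completion for
$g_p$ whenever $p\ne1$.
\end{theo}

\subsection{The Gaussian of a metric}

For $g\in\Mf$, define a measurable function on $T^*M$ by
\[
\Phi(g)(x,\xi):=
\begin{cases}
\exp\big(-\frac\pi2\,g(x)^{-1}(\xi,\xi)\big),&\det g(x)>0,\\
0,&\det g(x)=0.
\end{cases}
\]
In canonical coordinates $\int\Phi(g)^2\,d\xi=\sqrt{\det g}$. Also,
$\Phi(g)$ is continuous on each fiber, and determines $g(x)$ when the
latter is nondegenerate. By Fubini's theorem,
\begin{equation}\label{NormEq}
\|\Phi(g)\|^2=V_g,\qquad
\Phi(g)=\Phi(h)\ \text{in }H\iff g\sim h.
\end{equation}

Let $g(t)$ be a $C^1$ path in $\calM$. In an orthonormal eigenbasis of
$g^{-1}g_t$, with eigenvalues $\kappa_i$, we have
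$\Phi(g)_t=\frac\pi2\big(\sum\kappa_i\xi_i^2\big)e^{-\pi|\xi|^2/2}$.
The path $\Phi(g(t))$ is $C^1$ in $H$ by dominated convergence. Since
$(\sum\kappa_i\xi_i^2)^2\le|\xi|^4\sum\kappa_i^2$, integration gives
\begin{equation}\label{LipEq}
\|\Phi(g)_t\|\le C\,|g_t|_{\mathrm E}.
\end{equation}

\begin{lem}\label{ClosureLem}
The closure of $\Phi(\calM_1)$ in $H$ is
$S:=\{\Phi(g):g\in\Mf,\ V_g=1\}$.
\end{lem}

\begin{proof}
Suppose $h_k\in\calM_1$ and $\Phi(h_k)\to F$ in $H$. Pass to a subsequence
that converges almost everywhere. Define a measurable section by
$g(x):=\lim h_k(x)$ where this limit exists and is positive definite, and
$g(x):=0$ elsewhere. For almost every $x$, the function $F(x,\cdot)$ is
square integrable and is the a.e.\ limit of $\Phi(h_k)(x,\cdot)$. Fix such
an $x$. If $g(x)\neq0$, then $F(x,\cdot)=\Phi(g)(x,\cdot)$ a.e. To get the
same conclusion when $g(x)=0$, we show that $F(x,\cdot)\ne0$ in $L^2$
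implies $g(x)\ne0$.

Indeed, the quadratic forms $h_k(x)^{-1}$ then have finite limits at all
points of a set $Z\subset T_x^*M$ of positive measure. No nonzero
quadratic form vanishes on $Z$, so the evaluations at points of $Z$ span
the dual of the space of quadratic forms. Hence $h_k(x)^{-1}$ converges to
a form $Q\ge0$. As $F(x,\cdot)=e^{-\pi Q/2}$ is square integrable, $Q$ is
positive definite, and $g(x)=Q^{-1}\neq0$. Thus $F=\Phi(g)$, and
$V_g=\|F\|^2=1$.

Conversely, let $g\in\Mf$ with $V_g=1$, and fix $m\in\calM_1$. The sets
$E_j:=\{m/j\le g\le jm\}$ increase to $\{\det g>0\}$. Let $g^{(j)}$ equal
$g$ on $E_j$ and $m/j$ elsewhere. Then
\[
\|\Phi(g^{(j)})-\Phi(g)\|^2\le\Vol(M\setminus E_j,g)+j^{-n/2}\to0.
\]
Mollify $g^{(j)}$ in local $m$-orthonormal frames and patch with a
partition of unity. This gives smooth metrics that lie between $m/j$ and
$jm$ and converge to $g^{(j)}$ a.e. Their Gaussians are dominated by
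$\Phi(jm)$, so converge to $\Phi(g^{(j)})$ in $H$. Hence
$\Phi(h_k)\to\Phi(g)$ for some sequence $h_k\in\calM$. Finally,
$V_{h_k}\to1$ by \eqref{NormEq}. Applying \eqref{LipEq} and
\eqref{SplitEq} along the ray through $h_k$ gives
$\|\Phi(\bar h_k)-\Phi(h_k)\|\le C|V_{h_k}^{1/2}-1|\to0$.
\end{proof}

\subsection{A path between metrics of unit volume}

The following converse to \eqref{LipEq} is the main step.

\begin{prop}\label{PathProp}
Any $g,h\in\calM_1$ are joined by a smooth path in $\calM_1$ of Ebin
length at most $C\|\Phi(g)-\Phi(h)\|$.
\end{prop}

\begin{proof}
Write $h=ge^A$, where $A:=\log(g^{-1}h)$ is smooth and $g$-self-adjoint,
with eigenvalues $\lambda_i$. Put
\[
\nu:=dV_g+dV_h=(1+e^{\tr A/2})\,dV_g,\qquad
w:=\big(1+\tfrac18\tr(A^2)\big)^{-1/2}.
\]
The function $w$ is smooth, $0<w\le1$, and
\begin{equation}\label{wEq}
w^2\tr(A^2)=8(1-w^2)\le16(1-w).
\end{equation}
Computing the Gaussian integral in a $g$-orthonormal eigenbasis of $A$,
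\[
\langle\Phi(g),\Phi(h)\rangle
=\int_M\prod_i\Big(\frac{1+e^{-\lambda_i}}2\Big)^{-1/2}dV_g
=\int_M\frac{e^{\tr A/4}\,dV_g}{\prod_i\sqrt{\cosh(\lambda_i/2)}}
\le\frac12\int_Mw\,\nu,
\]
because $\cosh(\lambda/2)\ge1+\lambda^2/8$ and
$2e^{\tr A/4}\le1+e^{\tr A/2}$. Therefore
\begin{equation}\label{ChordEq}
\int_M(1-w)\,\nu\le\|\Phi(g)-\Phi(h)\|^2.
\end{equation}

Split $M$ into two Borel sets of $g$-volume $\frac12$. One of them has
$h$-volume at least $\frac12$. By inner regularity, there are disjoint
compact sets $K,L$ with $\Vol(K,g)\ge\frac13$ and $\Vol(L,h)\ge\frac13$.
Choose a smooth $\chi:M\to[0,1]$ equal to $1$ on $K$ and $0$ on $L$.

Fix, independently of $g$ and $h$, smooth functions
$\alpha,\beta:\RR\to[0,1]$ such that $\alpha=0$ outside $(0,1)$,
$\alpha=1$ on $[\frac13,\frac23]$, $\beta=0$ on $(-\infty,\frac13]$, and
$\beta=1$ on $[\frac23,\infty)$. Below, they and their derivatives are
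evaluated at $t-\chi(x)$. Define a smooth path in $\calM$ by
\[
\gamma(t):=\rho^{4/n}\,g\,e^{\beta A},\qquad
\rho:=1-\alpha\cdot(1-w),\qquad t\in[0,2].
\]
It equals $g$ where $t\le\chi$ and $h$ where $t\ge1+\chi$. So it joins $g$
to $h$, agrees with $g$ on $K$ for $t\le1$, and agrees with $h$ on $L$ for
$t\ge1$. In particular $V_{\gamma(t)}\ge\frac13$ for all $t$.

We have
\[
\gamma^{-1}\gamma_t=-\frac{4\alpha'\cdot(1-w)}{n\rho}\,I+\beta'A,\qquad
dV_\gamma=\rho^2e^{\beta\tr A/2}\,dV_g\le\rho^2\nu.
\]
Wherever $\beta'\ne0$, we have $\alpha'=0$ and $\rho=w$. Hence, by
\eqref{wEq} and \eqref{ChordEq},
\[
|\gamma_t|^2_{\mathrm E}
\le\int_M\Big(\frac{16}n(\alpha')^2(1-w)^2+(\beta')^2w^2\tr(A^2)\Big)\nu
\le C\|\Phi(g)-\Phi(h)\|^2.
\]
By \eqref{SplitEq} with $p=0$,
$|\bar\gamma_t|^2_{\mathrm E}\le3|\gamma_t|^2_{\mathrm E}$, so $\bar\gamma$
is the required path.
\end{proof}

\subsection{The cone and the cylinder}

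For $g\in\Mfp$, put $r_g:=V_g^{(1-p)/2}$ and
\[
\Psi_p(g):=
\begin{cases}
r_g\,\Phi(\bar g)\in H,&p\ne1,\\
\big(\log V_g,\Phi(\bar g)\big)\in\RR\oplus H,&p=1.
\end{cases}
\]

\begin{prop}\label{BiLipProp}
For all $g,h\in\calM$,
\[
C^{-1}\|\Psi_p(g)-\Psi_p(h)\|\le d_p(g,h)\le C\|\Psi_p(g)-\Psi_p(h)\|.
\]
In particular, $d_p$ separates points.
\end{prop}

\begin{proof}
Along a path, the unit vector $\Phi(\bar g)$ is orthogonal to its
derivative. So, with $c=(1-p)/2$ for $p\ne1$ and $c=1$ for $p=1$,
\[
\|\Psi_p(g)_t\|^2=V^{1-p}\big(c^2(\log V)_t^2+\|\Phi(\bar g)_t\|^2\big)
\le C|g_t|_p^2
\]
by \eqref{LipEq} and \eqref{SplitEq}. Integration gives the first
inequality, and $\Psi_p$ is injective on $\calM$ by \eqref{NormEq}.

For the second, assume $r_g\le r_h$ and set
$\delta:=\|\Phi(\bar g)-\Phi(\bar h)\|$. Follow the path of Proposition
\ref{PathProp} from $\bar g$ to $\bar h$, rescaled to have volume $V_g$,
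and then move along a ray to $h$. By \eqref{SplitEq},
\[
d_p(g,h)\le
\begin{cases}
C\big(r_g\delta+|r_g-r_h|\big),&p\ne1,\\
C\big(\delta+|\log V_g-\log V_h|\big),&p=1.
\end{cases}
\]
This proves the claim for $p=1$. For $p\ne1$, combine it with the identity
$\|\Psi_p(g)-\Psi_p(h)\|^2=r_gr_h\delta^2+(r_g-r_h)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Proposition \ref{BiLipProp}, $\Psi_p|_{\calM}$ extends to a
bi-Lipschitz bijection from $\overline{(\calM,d_p)}$ onto the closure of
$\Psi_p(\calM)$. By \eqref{NormEq}, $g\mapsto(V_g,\Phi(\bar g))$ is a
bijection from $\widehat{\Mfp}$ onto $\RR_{>0}\times S$. Since $S$ lies in
the unit sphere, $\Psi_p$ is injective on $\widehat{\Mfp}$.

If $p=1$, then $\Psi_1(\calM)=\RR\times\Phi(\calM_1)$. By Lemma
\ref{ClosureLem}, its closure is the cylinder
$\RR\times S=\Psi_1(\widehat{\Mfp})$. This proves (1).

If $p\ne1$, then $\Psi_p(\calM)=\RR_{>0}\cdot\Phi(\calM_1)$. Its closure
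is the cone
\[
\RR_{\ge0}\cdot S=\Psi_p(\widehat{\Mfp})\cup\{0\}.
\]
A sequence $h_k\in\calM$ represents the vertex $0$ exactly when
$V_{h_k}^{(1-p)/2}\to0$. For $p<1$ this means $V_{h_k}\to0$, and we match
the vertex with the class of volume zero in $\widehat{\Mf}$. For $p>1$ it
means $V_{h_k}\to\infty$, and the vertex is $g_\infty$. This proves (2)
and (3).

Finally, for $p\neq1$ the map $(s,\theta)\mapsto e^{(1-p)s/2}\theta$
carries $\Psi_1(g)$ to $\Psi_p(g)$. So the identity of $\calM$ extends to
a homeomorphism from $\overline{(\calM,d_1)}$ onto the complement of one
point in $\overline{(\calM,d_p)}$.
\end{proof}

\section{Remarks}\label{RemSec}

\subsection{The limit of a Cauchy sequence}

The identification above is the same as the one in \cite{CR1}. This is
clear at the vertex, so suppose that $\Psi_p(h_k)\to\Psi_p(h)$ with
$h_k\in\calM$ and $h\in\Mfp$. Then $V_{h_k}\to V_h$. Along a subsequence,
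on almost every fiber, $\Phi(\bar h_k)\to\Phi(\bar h)$ both in $L^2$ and
almost everywhere. The first convergence gives
$\det h_k(x)\to\det h(x)$. The second gives $h_k(x)\to h(x)$ wherever
$h(x)$ is nondegenerate, as in the proof of Lemma \ref{ClosureLem}. These
two properties determine $h$ up to $\sim$. They say that $h_k(x)\to h(x)$
in the completed fiber of \cite[\S5.3]{CR1} for almost every $x$, which
also holds along a further subsequence for the $\Omega_2$-limit used
there.

\subsection{The equivalence of $d_p$ and $\dE$}

Fix $0<v<v'<\infty$. On the set of metrics with volume between $v$ and
$v'$, Proposition \ref{BiLipProp} shows that $d_p(g,h)$ is comparable to
\[
|V_g-V_h|+\|\Phi(\bar g)-\Phi(\bar h)\|,
\]
with constants depending only on $n,p,v,v'$. Hence all the $d_p$ are
bi-Lipschitz equivalent to $\dE$ on this set. For $p\ne1$ this is
\cite[Corollary 5.9]{CR1}. The case $p=1$ was left open in
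\cite[\S5]{CR1}, where the opposite answer was suspected.

\end{document}
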